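\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A mean value theorem for binary Egyptian fractions]
{An Elementary Proof of a Mean Value Theorem for Binary Egyptian Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R(n;a)$ count the solutions of $\frac an=\frac1x+\frac1y$. Huang and Vaughan showed by contour integration that $R(n;a)$ is well approximated in mean square by the contribution of the real characters modulo $a$. We give a short proof which uses no $L$-functions and nothing about the distribution of primes. All the cancellation comes from the trivial bound for a non-principal character summed over an interval. We also obtain their normal order and Gaussian law for $\log R(n;a)$ from a direct construction of solutions.
\end{abstract}

\maketitle

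\section{Introduction} \label{s1}
\noindent For positive integers $a$ and $n$, let $R(n;a)$ be the number of ordered pairs of positive integers $x$, $y$ with
\begin{equation}\label{e1}
\frac an=\frac1x+\frac1y.
\end{equation}
The mean value of $R(n;a)$ over $n$ was found by Huang and Vaughan \cite{HV1}, and their formula was refined by Jia \cite{Ji} and by Xiao and Zhai \cite{XZ}. In the sequel \cite{HV2}, Huang and Vaughan turned to the second moment. Our purpose is to give a simpler proof of their main result, \cite[Theorem 1]{HV2}. Throughout, $\chi_0$ is the principal character modulo $a$.

\begin{thm}\label{t1}
For all integers $a\ge1$ and $N\ge2$,
$$\sum_{\substack{n\le N\\(n,a)=1}}\Bigg|R(n;a)-\frac1{\phi(a)}\sum_{\substack{\chi\bmod a\\ \chi^2=\chi_0}}\bar\chi(-n)\sum_{u|n^2}\chi(u)\Bigg|^2\ll aN\log^2N,$$
with an absolute implied constant.
\end{thm}

In \cite{HV2} the dependence on $a$ is left unspecified. The proof there expands the square as a sum over pairs of characters. Each of the resulting Dirichlet series is continued into the critical strip by extracting nine $L$-functions, and a Mellin integral is then moved across the pole at $1$.

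We keep from \cite{HV1,HV2} the expression for $R(n;a)$ in terms of characters. Cauchy's inequality lets us treat one character at a time, and the nine characters that then appear are those of the diagonal case in \cite{HV2}. We use them in a finite convolution identity. Six of them are non-principal, and summing over the largest of their six variables saves a power. The other three account for the factors $N$, $\log N$ and $\log N$.

Both devices are classical. The first step is the usual convolution with a function supported on squarefull numbers, used for instance by Luca and T\'oth \cite{LT} in their elementary treatment of the moments of the divisor function. The second is a form of Dirichlet's hyperbola method. One could instead quote a general upper bound for non-negative multiplicative functions, such as \cite[Theorem 01]{HT}. That would bring in Chebyshev's estimate and a bound for $\sum_{p\le N}\chi(p)/p$, and we need neither.

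Huang and Vaughan draw two consequences from Theorem \ref{t1}. The first concerns the typical size of $R(n;a)$.

\begin{thm}\label{t2}
For each fixed $a$, the function $\log R(n;a)$ has normal order $(\log3)\log\log n$.
\end{thm}

The second describes the fluctuations about this size. Write
$$\Phi(z)=\frac1{\sqrt{2\pi}}\int_{-\infty}^ze^{-t^2/2}\,dt.$$

\begin{thm}\label{t3}
For each fixed $a$ and each real $z$, the integers $n\ge3$ with
$$\frac{\log R(n;a)-(\log3)\log\log n}{(\log3)\sqrt{\log\log n}}\le z$$
have natural density $\Phi(z)$.
\end{thm}

We shall see that these two theorems need no mean value of $R(n;a)$ at all. An explicit construction places $R(n;a)$ between $3^{\omega(n)-a}$ and $3^{\Omega(n)}$ for almost all $n$, where $\omega(n)$ and $\Omega(n)$ count the prime factors of $n$ without and with multiplicity. In particular the $n$ with $R(n;a)=0$ have density zero and may be ignored.

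The construction rests on the known description of the solutions of \eqref{e1} by coprime divisors of $n$, which is attributed to Stewart in \cite[\S2.1]{BE}. Related lower bounds for almost all $n$ are due to Elsholtz and Tao \cite[Theorem 1.8]{ET} and to Elsholtz and Planitzer \cite[Theorem 3]{EP}. The latter, which concerns three unit fractions, likewise combines coprime divisors with a prime factor in a suitable residue class.

The paper \cite{HV2} also contains a supplementary asymptotic formula for the mean of $R(n;a)^2$, whose error term depends on a ninth moment of $L$-functions. It plays no part in Theorems \ref{t1}--\ref{t3}, and we do not reprove it.

\section{Proof of Theorem \ref{t1}} \label{s2}
\noindent Implied constants in this section are absolute. We begin with the only estimate that involves cancellation.

\begin{lem}\label{l1}
Let $\psi_1,\dots,\psi_6$ be non-principal characters modulo $a$. Then for $X\ge1$,
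$$H(X):=\sum_{n_1\cdots n_6\le X}\psi_1(n_1)\cdots\psi_6(n_6)\ll aX^{6/7}.$$
\end{lem}

\begin{proof}
Sort the terms according to the first index $j$ at which $n_j$ is largest. The other five variables have product at most $X^{5/6}$, so they can be chosen in at most $X^{5/6}(1+\log X)^4\ll X^{6/7}$ ways. Once they are chosen, $n_j$ runs over an interval. The sum of $\psi_j$ over an interval has modulus at most $a$, because its sum over a full period vanishes.
\end{proof}

Equation \eqref{e1} is equivalent to
\begin{equation}\label{e2}
(ax-n)(ay-n)=n^2,
\end{equation}
and in a solution both factors are positive. Suppose that $(n,a)=1$. If a divisor $u$ of $n^2$ satisfies $u\equiv-n\pmod a$, then so does $n^2/u$. Hence $R(n;a)$ is the number of such $u$, and orthogonality gives
$$R(n;a)=\frac1{\phi(a)}\sum_{\chi\bmod a}\bar\chi(-n)\sum_{u|n^2}\chi(u).$$
By Cauchy's inequality, the summand in Theorem \ref{t1} is therefore at most
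$$\frac1{\phi(a)}\sum_{\chi^2\ne\chi_0}f_\chi(n),\qquad\text{where}\quad f_\chi(n)=\chi_0(n)\bigg|\sum_{u|n^2}\chi(u)\bigg|^2.$$
So it suffices to fix $\chi$ with $\chi^2\ne\chi_0$ and show that $f=f_\chi$ satisfies
\begin{equation}\label{e3}
\sum_{n\le N}f(n)\ll aN\log^2N.
\end{equation}

The function $f$ is multiplicative, with $0\le f(p^k)\le(2k+1)^2$. Expanding $|1+\chi(p)+\chi(p)^2|^2$, we find that $f(p)=\psi_1(p)+\dots+\psi_9(p)$ for every prime $p$, where
$$(\psi_1,\dots,\psi_9)=(\chi,\chi,\bar\chi,\bar\chi,\chi^2,\bar\chi^2,\chi_0,\chi_0,\chi_0).$$
The first six of these characters are non-principal. Define a multiplicative function $c$ by the identities of formal power series
$$\sum_{k\ge0}c(p^k)z^k=\prod_{j=1}^9\big(1-\psi_j(p)z\big)\sum_{k\ge0}f(p^k)z^k,$$
so that $f$ is the Dirichlet convolution $c*\psi_1*\dots*\psi_9$. Comparing coefficients gives $c(p)=0$ and $|c(p^k)|\le2^9(2k+1)^2$. Hence
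$$\sum_{r=1}^\infty\frac{|c(r)|}r=\prod_p\big(1+O(p^{-2})\big)\ll1.$$

With $H$ as in Lemma \ref{l1}, the convolution identity gives
$$\sum_{n\le N}f(n)=\sum_{rm_1m_2m_3\le N}c(r)\chi_0(m_1m_2m_3)H\Big(\frac N{rm_1m_2m_3}\Big).$$
We take absolute values and sum first over $m_3$. By the lemma,
$$\sum_{m\le Y}|H(Y/m)|\ll aY^{6/7}\sum_{m\le Y}m^{-6/7}\ll aY.$$
Taking $Y=N/(rm_1m_2)$, we conclude that
$$\sum_{n\le N}f(n)\ll aN\sum_{r\le N}\frac{|c(r)|}r\sum_{m_1,m_2\le N}\frac1{m_1m_2}\ll aN\log^2N.$$
This is \eqref{e3}, and Theorem \ref{t1} is proved.

\section{Proof of Theorem \ref{t2}} \label{s3}
\noindent From now on $a$ is fixed, and ``almost all'' means all outside a set of natural density zero. The following lemma holds whether or not $n$ is coprime to $a$.

\begin{lem}\label{l2}
If $n$ has a prime factor in every reduced residue class modulo $a$, then
$$3^{\omega(n)-a}\le R(n;a)\le3^{\Omega(n)}.$$
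\end{lem}

\begin{proof}
By \eqref{e2}, a solution is determined by the divisor $ax-n$ of $n^2$. The upper bound follows, since $n^2$ has $\prod_{p^k\|n}(2k+1)\le3^{\Omega(n)}$ divisors.

For the lower bound, let $\mathcal P$ consist of one prime factor of $n$ from each reduced class. Let $\mathcal Q$ be the set of the remaining prime factors of $n$ that do not divide $a$. Then
$$|\mathcal Q|\ge\omega(n)-\phi(a)-\omega(a)\ge\omega(n)-a.$$
There are $3^{|\mathcal Q|}$ ordered pairs $(r,s)$ of coprime squarefree numbers composed of primes in $\mathcal Q$. For each pair, choose $p\in\mathcal P$ with $a\mid pr+s$. Since $prs\mid n$, the numbers
$$x=\frac n{pr}\cdot\frac{pr+s}a,\qquad y=\frac ns\cdot\frac{pr+s}a$$
are positive integers, and they satisfy \eqref{e1}. The fraction $y/x=pr/s$ is in lowest terms and $p\notin\mathcal Q$, so the solution determines $r$ and $s$. Thus $R(n;a)\ge3^{|\mathcal Q|}$.
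\end{proof}

Almost all $n$ satisfy the hypothesis of the lemma. Indeed, let $(b,a)=1$. The integers with no prime factor $p\le T$ in the class $b$ modulo $a$ have density
$$\prod_{\substack{p\le T\\ p\equiv b\ (\mathrm{mod}\ a)}}\Big(1-\frac1p\Big).$$
This tends to $0$ as $T\to\infty$, by Dirichlet's theorem that the reciprocals of the primes in a reduced class have a divergent sum (see \cite[Chapter 4]{MV}).

Moreover,
$$\sum_{n\le N}\big(\Omega(n)-\omega(n)\big)\le N\sum_p\frac1{p(p-1)}\le N,$$
so the $n$ with $\Omega(n)-\omega(n)>K$ have upper density at most $1/K$ for each $K>0$. Lemma \ref{l2} now shows that, for almost all $n$,
\begin{equation}\label{e4}
\left|\frac{\log R(n;a)}{\log3}-\omega(n)\right|\le(\log\log n)^{1/4}.
\end{equation}
By the theorem of Hardy and Ramanujan \cite{HR}, $\omega(n)$ has normal order $\log\log n$. Together with \eqref{e4}, this proves Theorem \ref{t2}.

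\section{Proof of Theorem \ref{t3}} \label{s4}
\noindent For $n\ge3$ let $Z(n)$ be the quotient in Theorem \ref{t3}, and put
$$W(n)=\frac{\omega(n)-\log\log n}{\sqrt{\log\log n}}.$$
As in \cite{HV2}, we appeal to the Erd\H os--Kac theorem \cite{EK}, which states that $\{n:W(n)\le z\}$ has natural density $\Phi(z)$ for every real $z$. Given $\varepsilon>0$, \eqref{e4} shows that $|Z(n)-W(n)|\le\varepsilon$ for almost all $n$. The upper and lower densities of $\{n:Z(n)\le z\}$ therefore both lie between $\Phi(z-\varepsilon)$ and $\Phi(z+\varepsilon)$. Letting $\varepsilon\to0$ gives Theorem \ref{t3}.

\begin{thebibliography}{xxxx}

\bibitem[BE]{BE} T. F. Bloom and C. Elsholtz, \emph{Egyptian fractions}, arXiv:2210.04496.

\bibitem[EP]{EP} C. Elsholtz and S. Planitzer, \emph{The number of solutions of the Erd\H os--Straus equation and sums of $k$ unit fractions}, arXiv:1805.02945.

\bibitem[ET]{ET} C. Elsholtz and T. Tao, \emph{Counting the number of solutions to the Erd\H os--Straus equation on unit fractions}, J. Aust. Math. Soc. 94 (2013), 50--105.

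\bibitem[EK]{EK} P. Erd\H os and M. Kac, \emph{The Gaussian law of errors in the theory of additive number theoretic functions}, Amer. J. Math. 62 (1940), 738--742.

\bibitem[HT]{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

\bibitem[HR]{HR} G. H. Hardy and S. Ramanujan, \emph{The normal number of prime factors of a number $n$}, Quart. J. Math. 48 (1917), 76--92.

\bibitem[HV1]{HV1} J.-J. Huang and R. C. Vaughan, \emph{Mean value theorems for binary Egyptian fractions}, J. Number Theory 131 (2011), 1641--1656.

\bibitem[HV2]{HV2} J.-J. Huang and R. C. Vaughan, \emph{Mean value theorems for binary Egyptian fractions II}, Acta Arith. 155 (2012), 287--296; arXiv:1109.2274.

\bibitem[Ji]{Ji} C. Jia, \emph{Mean value from representation of rational number as sum of two Egyptian fractions}, J. Number Theory 132 (2012); arXiv:1109.0867.

\bibitem[LT]{LT} F. Luca and L. T\'oth, \emph{The $r$th moment of the divisor function: an elementary approach}, J. Integer Seq. 20 (2017), Article 17.7.4.

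\bibitem[MV]{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem[XZ]{XZ} X. Xiao and W. Zhai, \emph{Error term of the mean value theorem for binary Egyptian fractions}, Open Math. 18 (2020), doi:10.1515/math-2020-0091.

\end{thebibliography}
\end{document}
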